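\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Topological classification of one-resonant germs]{Topological classification of one-resonant biholomorphisms with neutral multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Camacho's topological classification of parabolic germs to non-degenerate one-resonant germs of biholomorphisms of $\C^d$ whose multipliers have modulus one and satisfy a Brjuno condition. We give a necessary and sufficient condition for the first resonant term to determine the topological type. When it holds, the multipliers and the normalised coefficients of that term form a complete system of invariants, so that the non-linear part carries continuous topological moduli. In dimension two we show that the Brjuno condition is optimal. We also classify the quasi-parabolic germs with an expanding direction and no homoclinic orbits by the exponential rates at which their parabolic curves split.
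\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two germs $F$ and $F'$ of biholomorphisms of $\C^d$ fixing the origin are \emph{topologically conjugate} if $h\circ F=F'\circ h$ for some germ of homeomorphism $h$ fixing the origin. Finding normal forms and complete invariants for this relation is a basic problem of local dynamics, see \cite[(Q3), (Q4)]{Ab}.

For $d=1$, C.~Camacho \cite{Ca} and A.~Shcherbakov \cite{Sh} proved that a parabolic germ of infinite order is determined topologically by its multiplier and its number of petals. For $d\ge2$, hyperbolic germs are conjugate to their linear parts, and semi-hyperbolic germs are classified in \cite{DG} under restrictions on the resonances. If all multipliers have modulus one and there are no resonances, Brjuno's theorem \cite{Br} linearises the germ under an arithmetic condition.

The next case is that of one-resonant germs, whose resonances are generated by a single monomial. F.~Bracci and D.~Zaitsev \cite{BZ} found their formal normal form and constructed basins of attraction. Parabolic curves of quasi-parabolic germs were obtained in \cite{BM}. For the monomial $z_1\cdots z_d$, basins and stable orbits are described in \cite{BRS,Re}. Recently M.~Chatal and L.~Stolovitch \cite{CS} gave the holomorphic classification of parabolically attracting germs with Diophantine multipliers. Flower theorems for related germs tangent to the identity appear in \cite{LR,Mo}. To our knowledge the topological classification of one-resonant germs with neutral multipliers has remained open, even in dimension two. It is the subject of this paper.

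Let $d\ge2$ and $dF_0=\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ with all $|\lambda_j|=1$. The germ is \emph{one-resonant} of index $\alpha\in\N^d\setminus\{0\}$ if, for $m\in\N^d$ with $|m|\ge2$, we have $\lambda^m=\lambda_j$ exactly when $m\in e_j+\N\alpha$. We put
\[
u=z^\alpha,\qquad I=\{i\mid\alpha_i>0\},\qquad D=\{u=0\}.
\]
The germ is \emph{non-degenerate} if its formal normal form has components $\lambda_jz_j(1+a_ju^k+O(u^{k+1}))$ with $k\ge1$ and $\langle\alpha,a\rangle:=\sum\alpha_ja_j\ne0$. The vector $b=a/(k\langle\alpha,a\rangle)$ is then a formal invariant \cite{BZ}, and after a dilation $a=-b$. We call $(\lambda,b)$ the \emph{symbol} of $F$. It determines $\alpha$, the order $k=1/\langle\alpha,b\rangle$, and the \emph{model}
\begin{equation}\label{eq:model}
N(z)=\bigl(\lambda_jz_j(1+u^k)^{-b_j}\bigr)_{1\le j\le d}.
\end{equation}
A non-degenerate one-resonant germ with $|\lambda_1|=\dots=|\lambda_d|=1$ is \emph{admissible} if it satisfies the Brjuno condition
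\begin{equation}\label{eq:Brjuno}
\sum_{\nu\ge1}2^{-\nu}\log\frac1{\omega(2^\nu)}<\infty ,
\end{equation}
where $\omega(r)$ is the minimum of $1$ and of the non-zero numbers $|\lambda^m-\lambda_j|$ with $2\le|m|\le r$.

Our first result says exactly when Camacho's theorem holds.

\begin{thm}\label{thm:det}
Let $(\lambda,b)$ be the symbol of an admissible germ. All germs with this symbol are topologically conjugate to $N$ if and only if one of the following holds:
\begin{enumerate}
\item[(A)] $\Re b_j>0$ for all $j$;
\item[(S)] $\Re b_i<0$ for some $i\in I$.
\end{enumerate}
Otherwise there are germs tangent to $N$ to arbitrarily high order that are not topologically conjugate to $N$.
\end{thm}

Two symbols are \emph{equivalent} if, after a permutation of the indices, each pair $(\lambda_j',b_j')$ equals $(\lambda_j,b_j)$ or $(\bar\lambda_j,\bar b_j)$, and the same alternative holds for all $j$ with $(\alpha_j,b_j)\neq(0,0)$. The two models are then conjugate by a real linear map.

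\begin{thm}\label{thm:inv}
Let $F$ and $F'$ be topologically conjugate admissible germs. Suppose that $b_j\ne0$ for some $j$ such that $\lambda_j$ is not a root of unity. Then their symbols are equivalent.
\end{thm}

The hypothesis on $b$ follows from (A) or (S), so the two theorems give:

\begin{cor}\label{cor:class}
An admissible germ satisfying \textup{(A)} or \textup{(S)} is topologically conjugate to another admissible germ if and only if their symbols are equivalent.
\end{cor}

\begin{rem}
If all $\alpha_j$ are positive, this covers every symbol with no $\Re b_j$ equal to zero. The vector $b$ provides $d-1$ complex moduli, which have no analogue in dimension one. The remaining formal invariant of \cite{BZ} is not a topological one.
\end{rem}

For $d=2$ one open set of symbols violates both (A) and (S). It consists of the quasi-parabolic symbols, where $\lambda_1$ is a primitive $q$-th root of unity and $\lambda_2=e^{2\pi i\theta}$, with $\Re b_2<0$. Put $K=kq$. In suitable coordinates $(z,w)$, such a germ has attracting curves $w=s^+(z)$ and repelling curves $w=s^-(z)$, whose domains overlap around the $2K$ rays
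\[
\Gamma_\nu=\{\arg z=(2\nu-1)\pi/(2K)\}.
\]
We call the germ \emph{split} if $s^--s^+$ vanishes identically on none of these rays. Equivalently, no homoclinic orbit lies in a sufficiently small neighbourhood of the origin. We will see that in this case
\begin{equation}\label{eq:kappa}
|s^--s^+|=\exp\bigl(-(2\pi\kappa_\nu+o(1))|z|^{-K}\bigr)\quad\text{as }z\to0\text{ on }\Gamma_\nu,
\end{equation}
where the \emph{splitting exponents} $\kappa_\nu$ satisfy
\begin{equation}\label{eq:kappa2}
\kappa_\nu>0,\qquad\kappa_\nu\in(-1)^\nu\theta+\tfrac1q\Z,\qquad\kappa_{\nu+2k}=\kappa_\nu .
\end{equation}

\begin{thm}\label{thm:qp}
Two split admissible quasi-parabolic germs of $(\C^2,0)$ with $\Re b_2<0$ and $\Re b_2'<0$ are topologically conjugate if and only if, after replacing one of them by its complex conjugate if necessary, they have the same symbol and $\kappa'_{\nu+2r}=\kappa_\nu$ for some $r$ and all $\nu$. For each such symbol, every sequence satisfying \eqref{eq:kappa2} occurs.
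\end{thm}

In dimension two the arithmetic hypothesis cannot be weakened.

\begin{prop}\label{prop:sharp}
Let $d=2$ and suppose that \eqref{eq:Brjuno} fails. Then, for every $b$, there are germs tangent to $N$ to arbitrarily high order that are not topologically conjugate to $N$.
\end{prop}

\begin{rem}
Among admissible germs in dimension two, we leave unclassified only those with some $\Re b_j=0$ and those that are not split. For $d\ge3$ we do not classify the germs violating both (A) and (S). Degenerate germs are not considered.
\end{rem}

\subsection*{Outline}

Section~\ref{sec:prep} normalises $F$ along the divisor $D$. In Section~\ref{sec:conj} we suspend $F$ and build conjugacies from a cross-section, a version of the fundamental domain method of \cite{Ca}. Section~\ref{sec:obs} contains the counterexamples and completes the proofs of Theorem~\ref{thm:det} and Proposition~\ref{prop:sharp}. Theorem~\ref{thm:inv} is proved in Section~\ref{sec:inv} and Theorem~\ref{thm:qp} in Section~\ref{sec:qp}.

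\subsection*{Conventions}

We write $x=u^k$, $\tau=1/x$ and $\beta_j=\Re b_j$. Thus $\tau\circ N=\tau+1$. Products and powers of vectors are taken componentwise, as in $N(z)=\Lambda z(1+x)^{-b}$. The notation $f\approx g$ means $f=O(g)$ and $g=O(f)$. Objects attached to a second germ $F'$ carry a prime.

Three consequences of one-resonance are used freely. The $\lambda_j$ are distinct. For $m\in\N^d$ we have $\lambda^m=1$ if and only if $m\in\N\alpha$. Finally, $\lambda_j$ is a root of unity if and only if $I=\{j\}$.

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\section{Normalisation along the resonant divisor}\label{sec:prep}

We first eliminate the infinitely many non-resonant monomials outside a given power of the ideal $(u)$. For $\alpha=(1,\dots,1)$ this elimination is due to J.~Reppekus \cite{Re}, and a version for general $\alpha$ and Diophantine multipliers is in \cite{CS}. We need general $\alpha$ under \eqref{eq:Brjuno}, so we include a proof.

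We use the following theorem of J.~P\"oschel \cite{Po}. Let $E$ be a coordinate subspace. Suppose that the divisors $\lambda^m-\lambda_j$, for $1\le j\le d$ and $|m|\ge2$ with $m$ supported on the coordinates of $E$, are non-zero and satisfy \eqref{eq:Brjuno}. Then $F\circ\Phi_0=\Phi_0\circ\Lambda|_E$ for a holomorphic germ $\Phi_0:(E,0)\to(\C^d,0)$ tangent to the inclusion.

\begin{prop}\label{prop:prep}
Let $F$ be admissible and $M\ge k+2$. There are holomorphic coordinates in which
\begin{equation}\label{eq:prep}
F_j(z)=\lambda_jz_jP_j(u)+u^MQ_j(z),\qquad P_j(u)=1-b_ju^k+O(u^{k+1}),
\end{equation}
with polynomials $P_j$ and holomorphic germs $Q_j$.
\end{prop}

\begin{proof}
After a dilation, let $F\circ\hat\Phi=\hat\Phi\circ\hat G$, where $\hat\Phi$ is formal and tangent to the identity and $\hat G$ is a Poincar\'e--Dulac normal form with $a=-b$. Fix $i\in I$, let $y$ denote the coordinates other than $z_i$, and write $\hat\Phi=\sum_nz_i^n\Phi_n(y)$. We claim that each $\Phi_n$ converges.

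Let $\check\Lambda$ be the restriction of $\Lambda$ to $\{z_i=0\}$. Then $F\circ\Phi_0=\Phi_0\circ\check\Lambda$. No resonant multi-index has $m_i=0$, so this equation determines $\Phi_0$, which converges by P\"oschel's theorem. The coefficients of $\hat G$ in powers of $z_i$ are polynomials in $y$. Hence the coefficient of $z_i^n$ in the conjugacy equation reads
\[
dF_{\Phi_0(y)}\Phi_n(y)-\lambda_i^n\Phi_n(\check\Lambda y)=E_n(y),
\]
where $E_n$ converges if $\Phi_0,\dots,\Phi_{n-1}$ do.

Write $\Phi_n=\sum\psi_my^m$, regard $m$ as a multi-index with $m_i=0$, and put $\varepsilon(m)=\min(1,\min_j|\lambda^{m+ne_i}-\lambda_j|)$. This vanishes for only finitely many $m$. For the others,
\[
\|\psi_m\|\le\varepsilon(m)^{-1}\Bigl(C^{|m|}+\sum_{m'<m}C^{|m-m'|}\|\psi_{m'}\|\Bigr).
\]
There are at most $(2d)^{|m|}$ chains $0<m^1<\dots<m^r=m$ for the componentwise order. So it suffices to show that $\sum_l\log(1/\varepsilon(m^l))=O(|m|)$ for every chain on which $\varepsilon\ne0$.

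Consider the members of the chain with $\varepsilon<\omega(2^\nu)/2$. There are none if $2^\nu\ge|m|+n$. If two of them attain the minimum at the same $j$, their difference $\Delta$ satisfies $|\lambda^\Delta-1|<\omega(2^\nu)$. Since $\Delta_i=0$, we have $\lambda^\Delta\neq1$, so $|\lambda^\Delta-1|\ge\omega(|\Delta|+1)$ and $|\Delta|\ge2^\nu$. There are therefore at most $2d(|m|+n)2^{-\nu}$ such members, and
\[
\sum_l\log\frac1{\varepsilon(m^l)}\le|m|\log\frac2{\omega(2)}+2d(|m|+n)\sum_{\nu\ge1}2^{-\nu}\log\frac2{\omega(2^{\nu+1})}.
\]
The claim follows from \eqref{eq:Brjuno}.

Let $\Phi$ be the sum of the terms of $\hat\Phi$ not divisible by $u^M$. Each has $m_i<M\alpha_i$ for some $i\in I$, so $\Phi$ converges. Since $\Phi^{-1}\circ\hat\Phi\equiv\id$ modulo $u^M$, we get $\Phi^{-1}\circ F\circ\Phi\equiv\hat G$ modulo $u^M$.
\end{proof}

From now on admissible germs are written in the form \eqref{eq:prep}, with $M$ as large as needed. Then $F=\Lambda$ on $D$, and off $D$
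\begin{equation}\label{eq:tau}
\tau\circ F=\tau+1+O(u).
\end{equation}
The inverse of $F$ has the same form, with $\Lambda^{-1}$ in place of $\Lambda$ and $-x$ in place of $x$.

\section{Conjugacy to the model}\label{sec:conj}

In this section we prove that (A) and (S) are sufficient in Theorem~\ref{thm:det}.

\subsection{Suspension}

The map $\Lambda^{-1}N$ is the time-one map of $X=-x\sum_jb_jz_j\partial_j$, which satisfies $X\tau=1$. Put $f_t=(1-t)\id+t\Lambda^{-1}F$. Let $\chi$ be a smooth cut-off function, equal to $1$ near $0$ and supported in a small polydisc. Define
\[
W_t=\chi\cdot(\partial_tf_t\circ f_t^{-1}-X)\quad\text{for }0\le t<1,\qquad W_{t+1}=\Lambda^{-1}W_t\circ\Lambda .
\]
We call the time-dependent vector field $V_t=X+W_t$ on $\C^d$ the \emph{suspension} of $F$. For $N$ we use $X$ itself. Near the origin, the flow of $V$ from time $0$ to time $n$ is $\Lambda^{-n}F^n$. The map $\delta(z,t)=(\Lambda z,t-1)$ permutes the trajectories.

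By \eqref{eq:prep}, $f_t$ multiplies $u$ by $1+O(u^k)$, and the components of $W_t$ satisfy
\begin{equation}\label{eq:W}
|W_{t,j}(z)|\le C\bigl(|z_j||u|^{k+1}+|u|^M\bigr).
\end{equation}
For $j\in I$ the last term can be omitted, since $z_j$ divides $u$. Along trajectories off $D$ we thus have $\dot\tau=1+O(|u|)$. Taking the support of $\chi$ small, we may assume $|\dot\tau-1|\le1/4$.

Fix $R\ge2$ and put
\[
\Omega^\pm=\{z\notin D\mid\pm\Re\tau\ge\max(0,R-|\Im\tau|)\},\qquad\Omega=\Omega^+\cup\Omega^-.
\]
In the $\tau$-plane, $\Omega$ is the exterior of a square with vertices $\pm R,\pm iR$. Let $\Sigma\subset\Omega\times\R$ be the set where equality holds for one of the signs. It consists of the part $\Sigma_0$ where $\Re\tau=0$ and the part over the open \emph{sides} $|\Re\tau|+|\Im\tau|=R$, $\Re\tau\neq0$.

The functions $\Re\tau\mp\max(0,R-|\Im\tau|)$ increase at rate at least $1/2$ along trajectories. Moreover $V$ has linear growth on $\Omega$. So each maximal piece of trajectory in $\Omega\times\R$, which we call an \emph{arc}, meets $\Sigma$ exactly once. The meeting point depends continuously on a point of the arc. Arcs through $\Sigma_0$ are defined for all times, and the others for all later or all earlier times.

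Suppose an arc meets $\Sigma$ at time $\sigma$ and lies in $\Omega^+$ for $t\ge\sigma$. Put $T(t)=|\tau(\sigma)|+t-\sigma$. Then, uniformly over all such arcs,
\begin{equation}\label{eq:drift}
|\tau(t)|\approx T(t),\qquad\tau(t)=\tau(\sigma)+t-\sigma+o(T(t))\quad\text{as }T(t)\to\infty .
\end{equation}
Indeed, the first estimate follows from $\Re\tau(\sigma)\ge0$ and $|\dot\tau-1|\le1/4$. The error in the second is then $O(\int_1^{T(t)}s^{-1/k}ds)$. Symmetric statements hold in $\Omega^-$.

\begin{lem}\label{lem:section}
Let $F$ and $F'$ have the same symbol, with suspensions $V$ and $V'$. Let $g:\Sigma\to\Sigma$ be a continuous injection that commutes with $\delta$, maps $\Sigma_0$ into itself, and preserves $\tau$ and $t$ over the sides. For $z\in\Omega$, let $p\in\Sigma$ lie on the $V$-arc through $(z,0)$, and let $h(z)$ be the point at time $0$ on the $V'$-arc through $g(p)$.

If $h(z)-z\to0$ as $u(z)\to0$, uniformly on the unit polydisc, then $h$ extends to a topological conjugacy from $F$ to $F'$.
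\end{lem}

\begin{proof}
The map $h:\Omega\to\Omega$ is well defined, continuous and injective. Extended by the identity on $D$, it is a continuous injection near $0$. By invariance of domain it is a germ of homeomorphism.

The same construction at all times maps arcs to arcs and commutes with $\delta$. For small $z\notin D$, the points $(z,0)$ and $\delta^{-1}(F(z),0)$ lie on one arc. Hence so do $(h(z),0)$ and $\delta^{-1}(h(F(z)),0)$, which means $h(F(z))=F'(h(z))$. On $D$ both germs equal $\Lambda$.
\end{proof}

\subsection{Continuity at the divisor}

\begin{prop}\label{prop:conj}
An admissible germ satisfying \textup{(A)} or \textup{(S)} is topologically conjugate to $N$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:section} with $V'=X$ and $g=\id$. By symmetry it suffices to treat $z\in\Omega^+$ in the closed unit polydisc. Let $z(t)$, $\sigma\le t\le0$, be its arc. Let $t_*$ be the first time at which the arc lies in that polydisc, and put $T=T(0)$ and $T_*=T(t_*)$.

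The functions $c_j=z_j\tau^{b_j}$ are first integrals of $X$. So they are constant on $[\sigma,t_*]$, and $h_j(z)=c_j(\sigma)\tau_0^{-b_j}$ with $\tau_0=\tau(\sigma)-\sigma$. Therefore
\begin{equation}\label{eq:diff}
z_j-h_j(z)=z_j\bigl(1-(\tau(0)/\tau_0)^{b_j}\bigr)+\bigl(c_j(0)-c_j(t_*)\bigr)\tau_0^{-b_j}.
\end{equation}
By \eqref{eq:drift}, the first term tends to $0$ as $T\to\infty$. By \eqref{eq:W},
\[
|\dot c_j|\le C\bigl(|c_j|\,T(t)^{-1-1/k}+T(t)^{\beta_j-M/k}\bigr),
\]
without the last term if $j\in I$. Take $M/k\ge2+B$, where $B=\max_j|\beta_j|$. Gronwall's inequality gives
\begin{equation}\label{eq:gron}
|c_j(t)|\le C\bigl(|c_j(t')|+T_*^{\beta_j+1-M/k}\bigr)\qquad\text{for }t,t'\in[t_*,0],
\end{equation}
again without the last term if $j\in I$. Taking $t'=0$ and integrating, we bound the second term in \eqref{eq:diff} by
\begin{equation}\label{eq:err}
C\bigl(|z_j|\,T_*^{-1/k}+(T_*/T)^{\beta_j}\,T_*^{1-M/k}\bigr).
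\end{equation}

Assume (A). Taking $t'=t_*$ in \eqref{eq:gron} gives $|z_j|\le C(T_*/T)^{\beta_j}$. So \eqref{eq:err} is at most $C(T_*/T)^{\beta_j}T_*^{-1/k}\le CT^{-\min(\beta_j,1/k)}$, which tends to $0$.

Assume (S), with $i\in I$ and $\beta_i<0$. At time $t_*$ all coordinates have modulus at most $1$, so $|z_i(t_*)|\ge|u(z(t_*))|\approx T_*^{-1/k}$. By \eqref{eq:gron},
\[
1\ge|z_i|\approx|z_i(t_*)|(T/T_*)^{|\beta_i|},\qquad\text{hence}\qquad T/T_*\le CT_*^{1/(k|\beta_i|)}.
\]
Thus $T_*\to\infty$ as $T\to\infty$, and \eqref{eq:err} tends to $0$ provided $M/k>1+B/(k|\beta_i|)$.
\end{proof}

\section{Obstructions}\label{sec:obs}

We now show that the hypotheses of Proposition~\ref{prop:conj} are needed. The examples rest on the classical Lipschitz summation formula: for $\Re s>1$, $\theta\in\R$ and $\pm\Im\tau>0$,
\begin{equation}\label{eq:Lip}
\sum_{n\in\Z}\frac{e^{-2\pi in\theta}}{(\tau+n)^s}=\frac{(\mp2\pi i)^s}{\Gamma(s)}\sum_{\kappa\in\theta+\Z,\ \pm\kappa>0}|\kappa|^{s-1}e^{2\pi i\kappa\tau}.
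\end{equation}
The first term on the right dominates as $|\Im\tau|\to\infty$. So for large $|\Im\tau|$ the sum is non-zero and non-constant.

\begin{proof}[End of the proof of Theorem~\ref{thm:det}]
Suppose that (A) and (S) fail. Then $\beta_i\ge0$ for all $i\in I$, and $\beta_j\le0$ for some $j$. Since $\langle\alpha,b\rangle=1/k$, there is $i_0\in I$ with $\beta_{i_0}>0$. The full orbits of $N$ that stay near $0$ and avoid $D$ have the form
\begin{equation}\label{eq:orbit}
z(n)=\Lambda^nc\,(\tau+n)^{-b},\qquad c^{k\alpha}=1,\quad\Im\tau\ne0,
\end{equation}
with $c_l=0$ whenever $\beta_l<0$. Every neighbourhood of $0$ contains such orbits: take the $c_l$ with $l\neq i_0$ small and then $|\Im\tau|$ large. Let $M$ be a large integer.

\emph{Case 1: $\beta_j<0$.} Then $j\notin I$. Replace $N_j$ by
\[
F_j=\lambda_j(1+x)^{-b_j}(z_j+x^M)
\]
and keep the other components. We still have $\tau\circ F=\tau+1$. Along an orbit off $D$, the quantity $\lambda_j^{-n}z_j(n)(\tau+n)^{b_j}$ increases at step $n$ by $\lambda_j^{-n}(\tau+n)^{b_j-M}$. On a full orbit near $0$ it tends to $0$ at both ends, and $|\Im\tau|$ is large. This contradicts \eqref{eq:Lip}. So all full orbits of $F$ near $0$ lie in $D$ and are recurrent. The orbits \eqref{eq:orbit} are not recurrent, so $F$ and $N$ are not conjugate.

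\emph{Case 2: $\beta_j=0$.} Let $c^0$ be obtained from $c$ by setting to zero the coordinates with $\beta_l\neq0$. Let $G$ be the compact group generated by $\Lambda$ and the $e^{-tb}$, $t\in\R$, acting on the other coordinates. The powers of $\Lambda$ return to any neighbourhood of the identity with bounded gaps, and $n^{-b}$ varies slowly. Hence the forward and backward limit sets of \eqref{eq:orbit} are $Gc^0$ and $Ge^{\mp i\pi b}c^0$, according to the sign of $\Im\tau$. For an orbit in $D$ the two limit sets coincide. So the full orbits of $N$ near $0$ with a given backward limit set have at most three forward limit sets.

Now put $v=e_j-(\alpha_j/\alpha_{i_0})e_{i_0}$ and $F(z)=N(z)\exp(x^Mv)$. Since $\langle\alpha,v\rangle=0$, this germ has the orbits
\[
z(n)=\Lambda^nc\,(\tau+n)^{-b}\exp\Bigl(v\sum_{m<n}(\tau+m)^{-M}\Bigr).
\]
Fix $c$ as above with $c_j\neq0$, and let $\Im\tau>0$ be large. The backward limit set does not depend on $\tau$. On the forward limit set,
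\[
|z_j|=|c_j|\exp\Re\sum_{m\in\Z}(\tau+m)^{-M},
\]
which takes infinitely many values by \eqref{eq:Lip}. This happens in every neighbourhood of $0$, so $F$ and $N$ are not conjugate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume $\alpha_1>0$, so that $\lambda_2$ is not a root of unity. For $n\in\Z^2$ we have $(\lambda^n)^{\alpha_1}=\lambda_2^{\alpha_1n_2-\alpha_2n_1}$. If the last exponent vanishes, $\lambda^n$ is an $\alpha_1$-th root of unity. Hence $\omega(r)\ge C^{-1}\min_{1\le l\le Cr}|\lambda_2^l-1|$. Since \eqref{eq:Brjuno} fails, $\lambda_2$ is not a Brjuno multiplier.

By Yoccoz's theorem \cite{Yo}, the polynomial $\lambda_2w+w^2$ then has periodic orbits in every punctured neighbourhood of $0$. For any $M$, it is locally conjugate to a germ $\lambda_2w+\gamma(w)$ with $\gamma=O(w^M)$. The germ $F=N+(0,\gamma(z_2))$ has these periodic orbits on $\{z_1=0\}$. But $N$ has no periodic orbit near $0$ other than $0$ itself.
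\end{proof}

\section{Topological invariants}\label{sec:inv}

In this section $h$ is a topological conjugacy between admissible germs $F$ and $F'$, and all points are close to $0$. We study the limits of long orbits near $D$. Limits of this kind were used to obtain topological invariants in other parabolic settings in \cite{Ri,ABT}.

\subsection{The axes}

Let $J$ be the set of $j$ for which $\lambda_j$ is not a root of unity. These are the indices of the axes contained in $D$.

\begin{lem}\label{lem:axes}
We have $h(D)=D'$. After permuting the coordinates of $F'$, we have $I'=I$ and $J'=J$, and $h$ preserves the $j$-th axis for each $j\in J$. On that axis
\[
h(e^s)=e^{H(s)},\qquad H(s)=\psi(\Re s)+i\varepsilon_j\Im s,
\]
where $\varepsilon_j=\pm1$, the function $\psi$ is continuous and $\Re\psi$ is strictly increasing. Moreover $\lambda_j'=\lambda_j^{\varepsilon_j}$.
\end{lem}

\begin{proof}
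By \eqref{eq:tau}, $D$ is the set of points whose forward orbit stays near $0$ and is recurrent. So $h(D)=D'$. By continuity, $h|_D$ is equivariant for the closure $\mathbb T$ of the group generated by $(\Lambda,\Lambda')$.

For $j\in J$, let $\mathbb T_j$ be the subgroup acting trivially on the $j$-th axis. It fixes $e_l$ exactly when $\lambda_l=\lambda_j^n$ for some $n\in\Z$. If $l\ne j$, one-resonance forces $n\le0$ and $e_l-ne_j\in\N\alpha$, hence $l\in I\subseteq\{j,l\}$. So the fixed set of $\mathbb T_j$ in $D$ consists of one or two axes. Its image is the fixed set of $\mathbb T_j$ in $D'$, a union of coordinate subspaces. By invariance of dimension, these subspaces are axes. Punctured axes are connected, and the same argument applies to $h^{-1}$. Thus $h$ induces a bijection $J\to J'$, which we may take to be the identity.

On each such axis $h$ conjugates two irrational rotations. This gives the stated form of $h$ and of $\lambda_j'$.

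Finally, the local complement of $D$ at $p\in D$ has the homotopy type of a torus of dimension $\#\{i\in I\mid p_i=0\}$, and $h$ preserves this number. Taking $p=0$ gives $|I|=|I'|$. If $|I|=1$, then $I$ is the complement of $J$. If $|I|\ge2$, then $j\in I$ exactly when the number drops along the $j$-th axis. In both cases $I'=I$.
\end{proof}

\subsection{Long orbits}

We need two estimates. First, for $z\notin D$ and integers $m$ with $|mx|\le1/2$,
\begin{equation}\label{eq:slow}
F^m(z)=\Lambda^mz\,(1+mx)^{-b}+O(|u|).
\end{equation}
Indeed, \eqref{eq:tau} gives $\tau(F^n(z))=\tau\cdot(1+nx+O(u))$ for $|n|\le|m|$. A forward step multiplies $z_j$ by $\lambda_j(\tau\circ F/\tau)^{-b_j}(1+O(u^{k+1}))$ and adds $O(u^M)$. The factors telescope over the $O(|u|^{-k})$ steps, and the same holds backwards.

Second, suppose $b_j=0$. Then along any orbit segment off $D$ on which $|u|\le\eta$,
\begin{equation}\label{eq:frozen}
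\lambda_j^{-n}z_j(n)\ \text{varies by }O(\eta).
\end{equation}
This holds because the increments are $O(|\tau|^{-1-1/k})$, while $|\tau|\ge\eta^{-k}$ and $\Re\tau$ grows by at least $1/2$ per step.

\begin{lem}\label{lem:slow}
Let $j\in J$. Then $b_j=0$ if and only if $b_j'=0$. Suppose $b_j\neq0$ and $\varepsilon_j=1$. Then $b_j'=b_j$, and there are a circle $C_j$ about $0$ in the $j$-th axis and an orientation-preserving real linear automorphism $L$ of $\C$ such that
\begin{equation}\label{eq:L}
x'(h(z))=L(x(z))+o(|x(z)|)\qquad\text{as }z\to C_j,\ z\notin D .
\end{equation}
If $\Re b_j\ne0$, then $h$ is linear on the axis, and \eqref{eq:L} holds with $L=\id$ locally uniformly along the punctured axis.
\end{lem}

If $\varepsilon_j=-1$, we apply the lemma to the complex conjugate of $F'$. Then $b_j'=\bar b_j$ and $L$ reverses orientation.

\begin{proof}
Assume $b_j\ne0$ and $\varepsilon_j=1$. Let $p=e^se_j$ be a point of the axis. Take a sequence $p_n\to p$ off $D$ such that $x(p_n)/|x(p_n)|\to\zeta$. Every unit complex number $\zeta$ occurs in this way. By \eqref{eq:slow} and the uniform continuity of $h$,
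\begin{equation}\label{eq:transfer}
\Lambda'^{-m}F'^m(h(p_n))=h\bigl(p\,(1+mx(p_n))^{-b}\bigr)+o(1)
\end{equation}
uniformly for $|mx(p_n)|\le1/2$. These orbit segments of $F'$ tend uniformly to $D'$. If $b'_j$ were zero, \eqref{eq:frozen} would contradict the injectivity of $h$ on the axis. So $b_j'\neq0$, and the first assertion follows by symmetry.

Put $\zeta_n'=x'(h(p_n))/|x(p_n)|$. Suppose that $\zeta_n'\to\infty$ along a subsequence, and take $m=\lfloor t/|x'(h(p_n))|\rfloor$ for a small $t>0$. The right side of \eqref{eq:transfer} tends to $h(p)$. By \eqref{eq:slow} for $F'$, the left side does not. Hence $\zeta'_n$ is bounded. If $\zeta'$ is one of its limit points, the choice $m=\lfloor t/|x(p_n)|\rfloor$ gives
\begin{equation}\label{eq:curve}
H\bigl(s-b_j\log(1+t\zeta)\bigr)=H(s)-b_j'\log(1+t\zeta')
\end{equation}
for small real $t$. Choosing $\Re(b_j\zeta)\ne0$ shows that $\psi$ is real analytic.

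Let $c$ and $c_2$ be the first two derivatives of $\psi$ at $\Re s$. The differential of $H$ at $s$ is $L_0(\xi+i\eta)=c\xi+i\eta$. Put $v=b_j\zeta=\xi+i\eta$. Differentiating \eqref{eq:curve} once and twice at $t=0$ yields
\[
L_0(v)=b_j'\zeta',\qquad L_0(v^2/b_j)+c_2\xi^2=L_0(v)^2/b_j' .
\]
By homogeneity, the second identity holds for all real $\xi,\eta$. Write $1/b_j=A+iB$. The coefficients of $\eta^2$ and $\xi\eta$ give
\[
1/b_j'=cA+iB,\qquad-cB+iA=ic\,(cA+iB).
\]
Thus $A(1-c^2)=0$. Since $\Re c\ge0$, either $A=0$ or $c=1$. In both cases $b_j'=b_j$.

The limit point $\zeta'=L(\zeta):=L_0(b_j\zeta)/b_j$ is therefore unique, and $L$ depends only on $|p|$. Its determinant is $\Re c$, which is positive on some circle $C_j$. This proves \eqref{eq:L}. If $\Re b_j\neq0$, then $A\ne0$, so $c=1$ on every circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By Lemmas~\ref{lem:axes} and~\ref{lem:slow}, for each $j\in J$ the pair $(\lambda'_j,b'_j)$ is $(\lambda_j,b_j)$ or its conjugate, according to $\varepsilon_j$. We have to compare the signs and to treat a possible root of unity.

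Suppose $|I|\ge2$. The vector $n=(\varepsilon_i\alpha_i')_i$ is supported on $I$ and satisfies $\lambda^n=1$. Adding a large multiple of $\alpha$ shows that $n\in\Z\alpha$. So $\varepsilon_i$ is constant on $I$, and after complex conjugation it equals $1$ there.

Let $l\notin I$ with $b_l\ne0$. Choose $i_0\in I$ with $b_{i_0}\neq0$, and $i\in I\setminus\{i_0\}$. Take small meridians of $\{z_i=0\}$ near $C_l$ and near $C_{i_0}$. They are homotopic in the local complement of $D$, and $x$ winds $k\alpha_i$ times along each. By \eqref{eq:L}, $x'\circ h$ winds $\varepsilon_lk\alpha_i$ times along the first and $k\alpha_i$ times along the second. Hence $\varepsilon_l=1$.

Suppose now $I=\{1\}$, so that $x=z_1^K$ and $x'=z_1^{K'}$ with $b_1=1/K$ and $b_1'=1/K'$. Along a meridian of $D$, the first component $h_1$ winds $\varepsilon=\pm1$ times. For each $l\in J$ with $b_l\ne0$, \eqref{eq:L} gives $\varepsilon K'=\varepsilon_lK$. There is such an $l$ by hypothesis. So $K'=K$, and all these $\varepsilon_l$ equal $\varepsilon$, which we may take to be $1$.

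It remains to show $\lambda_1'=\lambda_1$. Fix one such $l$, and let $\Theta:\R\to\R$ be continuous with $K\Theta(t)\equiv\arg L(e^{iKt})$ modulo $2\pi$. Then $\Theta$ commutes with translation by $2\pi/K$. By \eqref{eq:L}, the $K$-th power of
\[
\exp\bigl(i\arg h_1(z)-i\Theta(\arg z_1)\bigr)
\]
tends to $1$ as $z\to C_l$. A thin tube around $C_l$ remains connected after removing $D$, so the expression itself tends to a constant. Comparing its values at $z$ and $F(z)$, and using $\lambda_1^K=1$, we obtain $\lambda_1'=\lambda_1$.
\end{proof}

\section{Quasi-parabolic germs}\label{sec:qp}

In this section we prove Theorem~\ref{thm:qp}. The coordinates are $(z,w)$, so $u=z^q$ and $\tau=z^{-K}$. We abbreviate $b_2$ to $b$, put $\beta=\Re b<0$, and take $M\ge4k$ in \eqref{eq:prep}. Note that $\Im\tau$ has sign $(-1)^\nu$ on $\Gamma_\nu$.

\subsection{Splitting of the parabolic curves}

For large $R_0$ let
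\[
S^\pm=\{z\neq0\mid\pm\Re\tau>R_0-|\Im\tau|\}.
\]
The curves in the next lemma are the parabolic curves of \cite{BM}, which we need on these wide sectors and in the suspension.

\begin{lem}\label{lem:curves}
There are functions $s^\pm(z,t)=O(|\tau|^{-2})$ on $S^\pm\times\R$, holomorphic in $z$, whose graphs are invariant under $\delta$ and under the forward, respectively backward, flow of $V$. Put $w^\pm=w-s^\pm$. Along every trajectory over $S^\pm$,
\begin{equation}\label{eq:mult}
\frac{d}{dt}\bigl(w^\pm\tau^b\bigr)=w^\pm\tau^b\cdot O(|\tau|^{-1-1/k}).
\end{equation}
\end{lem}

\begin{proof}
We treat the sign $+$. For $s$ holomorphic on $S^+$ with $|s|\le|\tau|^{-2}$, define $z_0=z$, $z_{n+1}=F_1(z_n,s(z_n))$, $u_n=z_n^q$ and
\[
(\mathcal Ts)(z)=-\sum_{n\ge0}u_n^M\,Q_2(z_n,s(z_n))\prod_{m=0}^n\bigl(\lambda_2P_2(u_m)\bigr)^{-1}.
\]
By \eqref{eq:tau}, $z_n\in S^+$ and $|\tau(z_n)|\approx|\tau|+n$. The products have modulus $\approx|\tau(z_n)/\tau|^\beta$, so they are bounded. Hence $\mathcal Ts=O(|\tau|^{-3})$. For large $R_0$, $\mathcal T$ is thus a continuous self-map of a compact convex set of holomorphic functions. By the Schauder--Tychonoff theorem it has a fixed point, whose graph is $F$-invariant.

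For $0\le t\le1$, the image of this graph under $f_t$ is again a graph, after increasing $R_0$. This follows from Rouch\'e's theorem, since $f_t$ changes $\tau$ by $t+o(1)$. We extend to all $t$ by $\delta$.

Subtracting the equation of the graph from the equation for $w$, we get
\[
\dot w^+=-bx\,w^++\bigl[W_{t,2}\bigr]_{s^+}^{w}-\partial_\tau s^+\cdot\bigl[\dot\tau\bigr]_{s^+}^{w},
\]
where brackets denote the difference of the values at $(z,w)$ and $(z,s^+)$. By \eqref{eq:W} and Cauchy's estimates, the brackets are $O(|u|^{k+1}|w^+|)$ and $O(|u||w^+|)$, and $\partial_\tau s^+=O(|\tau|^{-2})$. This proves \eqref{eq:mult}.
\end{proof}

By \eqref{eq:mult}, a trajectory over $S^\pm$ has bounded $w$ as $t\to\pm\infty$ exactly when $w^\pm=0$. Let $\varphi=s^--s^+=w^+-w^-$. A full orbit near $0$ that avoids $D$ therefore corresponds to a zero of $\varphi$. Invariance under $\delta^q$ gives $\varphi(z,t+q)=\lambda_2^{-q}\varphi(z,t)$.

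\begin{lem}\label{lem:split}
Either $\varphi$ vanishes identically on $\Gamma_\nu$, or $\varphi\neq0$ near $z=0$ on $\Gamma_\nu$ and, uniformly in $t$,
\[
\partial_\tau\log\varphi\to2\pi i\kappa,\qquad\partial_t\log\varphi\to-2\pi i\kappa\qquad\text{as }z\to0\text{ on }\Gamma_\nu .
\]
Here $\kappa\in\theta+\frac1q\Z$ and $\kappa_\nu:=(-1)^\nu\kappa>0$.
\end{lem}

\begin{proof}
We treat even $\nu$, and start with $t=0$. In the coordinate $\tau$, the map $G$ induced by $F^q$ on the graph of $s^-$ differs by $O(|\tau|^{-2})$ from the $q$-th iterate of the parabolic germ $\lambda_1zP_1(z^q)$. Let $\zeta_0$ be a repelling Fatou coordinate of that iterate, with step $q$. The limit $\zeta=\lim(\zeta_0\circ G^{-n}+nq)$ exists, and it satisfies $\zeta\circ G=\zeta+q$ and $d\zeta/d\tau\to1$.

On the graph of $s^-$ we have $w^+=\varphi$. So \eqref{eq:mult} gives
\[
\varphi(\zeta+q)=\lambda_2^qe^{a(\zeta)}\varphi(\zeta)
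\]
for $|\Re\zeta|\le\Im\zeta/2$ and $\Im\zeta$ large, where $a=O(1/\zeta)$ is holomorphic and $da/d\zeta=O(\zeta^{-2})$. For large $Y$ and $0<\Re\zeta<q$, put
\[
E(\zeta)=\frac1{2iq}\int_{iY}^{i\infty}a(\xi)\Bigl(\cot\frac{\pi(\xi-\zeta)}q+i\Bigr)d\xi .
\]
By the residue theorem, $E$ continues to the sector, for large $\Im\zeta$, with $E(\zeta+q)-E(\zeta)=a(\zeta)$. The derivative of the kernel decays exponentially in $|\Im(\xi-\zeta)|$, so $dE/d\zeta\to0$ in the strip. The functional equation extends this to the sector.

The function $\varphi e^{-E-2\pi i\theta\zeta}$ is $q$-periodic and grows at most exponentially. It is therefore meromorphic at $0$ as a function of $e^{2\pi i\zeta/q}$. Unless it vanishes identically, we obtain $\partial_\zeta\log\varphi\to2\pi i\kappa$ with $\kappa\in\theta+\frac1q\Z$. Since $\varphi$ is bounded and $\theta$ is irrational, $\kappa>0$.

The flow for times in $[0,q]$ changes $\tau$ by a bounded holomorphic function and $\log\varphi$ by $O(1/\tau)$. So the limit is uniform in $t$. The limit of the time derivative follows from $(\partial_t+\dot\tau\partial_\tau)\log\varphi=O(1/\tau)$.
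\end{proof}

This proves \eqref{eq:kappa}. It also proves \eqref{eq:kappa2}, because the powers of $\delta$ shift $\nu$ by all multiples of $2k$. From now on the germs are split. We choose $R>R_0$ so large that $\varphi\ne0$ on $\Sigma_0$. On each ray we write $\tau=iy$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:phase}
\log\varphi=2\pi i\kappa\,\bigl(iy-t+\eta(y,t)\bigr),\qquad\nabla\eta\to0\quad\text{as }|y|\to\infty .
\end{equation}
The difference $\eta(y,t+q)-\eta(y,t)$ is constant and tends to $0$, so $\eta$ is $q$-periodic in $t$.

\subsection{Invariance of the exponents}

Let $h$ conjugate $F$ to $F'$. By Section~\ref{sec:inv}, after complex conjugation the symbols agree, $h$ is linear on $D$, and $h_1/z$ tends to a constant $K$-th root of unity along $D\setminus\{0\}$. A diagonal linear change, which shifts $\nu$ by an even number, makes $h=\id$ on $D$ and $h_1/z\to1$. We show that then $\kappa_\nu'=\kappa_\nu$.

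Consider a trajectory in a small polydisc for $0\le t\le n$ that crosses $\Re\tau=0$ at $\tau=iy$ and time $\sigma$. Apply \eqref{eq:mult} before and after the crossing, continuing $\tau^b$ along the trajectory. This gives
\begin{equation}\label{eq:pass}
w^+(n)\tau(n)^b=A_1\,w^-(0)\tau(0)^b+A_2\,\varphi(y,\sigma)(iy)^b,\qquad|A_i-1|\le\tfrac1{10}.
\end{equation}

Fix a small $r>0$ and a much smaller $r_1>0$. For large $n$, choose $y_n$ on $\Gamma_\nu$ with $|\varphi(y_n,0)||y_n|^\beta=rn^\beta$. Then $|y_n|\to\infty$ and $y_n=O(\log n)$. For $\sigma\in[n/3,2n/3]$, take the trajectory that crosses $\Gamma_\nu$ at $(y_n,\sigma)$ with $w^-(iy_n)^b=r_1n^\beta$. By \eqref{eq:drift} and \eqref{eq:mult}, it stays near $0$ for $0\le t\le n$, and
\[
\tau(0)=-\sigma+o(n),\quad\tau(n)=n-\sigma+o(n),\quad|w(0)|\approx r_1,\quad|w(n)|\approx r .
\]
The implied constants do not depend on $r$ or $r_1$, so the last term in \eqref{eq:pass} dominates. As $\sigma$ runs through its interval, \eqref{eq:phase} shows that $\arg w(n)$ changes by $-2\pi\kappa n/3+O(1)$.

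Apply $h$ to the initial points and follow the flow of $V'$. Both endpoints tend to compact subsets of $D\setminus\{0\}$. So at times $0$ and $n$ we have $z'=z(1+o(1))$ and $w'=w+o(1)$. The new trajectories stay near $0$ and start in the same component of $\{\Re\tau<0\}$ as the old ones. By continuity they all cross the same one of its two bounding rays, say $\Gamma_{\nu'}$, at points $(y',\sigma')$.

In \eqref{eq:pass} for $F'$ the last term again dominates. Hence $|\varphi'(y',\sigma')||y'|^\beta\approx rn^\beta$, which gives $y'=O(\log n)$. Then \eqref{eq:drift} gives $\sigma'=\sigma+o(n)$. By \eqref{eq:phase}, $\arg w'(n)$ changes by $-2\pi\kappa'n/3+o(n)$, where $\kappa'=(-1)^{\nu'}\kappa'_{\nu'}$. Therefore $\kappa'=\kappa$. The two bounding rays have indices of opposite parity, so $\nu'=\nu$ and $\kappa_\nu'=\kappa_\nu$.

\subsection{Construction of the conjugacy}

Conversely, let $F$ and $F'$ have the same symbol and, after a rotation of $z$, the same exponents. We construct a map $g$ for Lemma~\ref{lem:section}.

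Let $\Sigma^\pm$ be the part of $\Sigma$ in $\Omega^\pm\times\R$. For $p\in\Sigma^\pm$, let $c^\pm(p)$ be the limit of $w^\pm(\pm\tau)^b$ along its arc as $t\to\pm\infty$. By \eqref{eq:mult},
\[
c^\pm=w^\pm(\pm\tau)^be^{\mu^\pm}\quad\text{on }\Sigma^\pm,
\]
where $\mu^\pm=O(|\tau|^{-1/k})$ is continuous and $\delta$-invariant. Write $\Sigma=\mathcal B\times\C$, with coordinates $(z,t)$ on $\mathcal B$ and $w$ on $\C$. We want $g$ to cover a homeomorphism $g_0$ of $\mathcal B$, with two properties:
\begin{enumerate}
\item[(i)] $g_0$ is the identity over the sides, preserves each ray, and moves $(y,t)$ by $o(|y|)$;
\item[(ii)] $c'^\pm(g(p))=c^\pm(p)(1+o(1))$ as $c^\pm(p)\to0$.
\end{enumerate}

\emph{The base.} On a ray, use the coordinate $\xi=iy-t$. Let $\chi_1(y)$ vanish for $|y|\le Y$ and equal $1$ for $|y|\ge2Y$, with slope $O(1/Y)$. For large $Y$, \eqref{eq:phase} shows that $\chi_1\eta$ has Lipschitz constant less than $1$. So $\Psi=\xi+\chi_1\eta$ is a homeomorphism of the half-plane, equal to the identity near its boundary. Define $\Psi'$ in the same way and put $g_0=\Psi'^{-1}\circ\Psi$. This commutes with $\delta^q$. We use it for $0\le\nu<2k$ and transport it to the other rays by $\delta$. Then (i) holds, and
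\[
\varphi'\circ g_0=e^{a^0}\varphi ,
\]
where $a^0$ is continuous, $\delta$-invariant and zero for large $|y|$.

\emph{The fibres.} Below, primed functions on $\mathcal B$ are evaluated at the image under $g_0$, and $\mu^\pm,\mu'^\pm$ are restricted to the respective graphs. Put
\[
a^\pm=b\log(\tau/\tau')+\mu^\pm-\mu'^\pm .
\]
These functions are continuous and $\delta$-invariant, and they tend to $0$ as $|y|\to\infty$. Choose $\chi_2:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$, with $|s\,d\chi_2/ds|$ small. Over the rays, the maps
\[
\psi^\pm(w)=s^\pm+w^\pm\exp\bigl((a^\pm-a^0)\chi_2(|w^\pm|/|\varphi|)\bigr)
\]
are then homeomorphisms of $\C$, since they are increasing in $|w^\pm|$. Their supports lie in disjoint open discs about $s^+$ and $s^-$, up to a common boundary point. Define $g$ on the fibres by
\[
w\mapsto s'^++e^{a^0}\bigl(\psi^+\psi^-(w)-s^+\bigr)=s'^-+e^{a^0}\bigl(\psi^+\psi^-(w)-s^-\bigr).
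\]
Near $w^\pm=0$ this reads $w'^\pm=e^{a^\pm}w^\pm$. Moreover $w'^\pm/w^\pm\to1$ uniformly in $w$ as $|y|\to\infty$, because $|w^\mp|\le|w^\pm|$ on the support of $\psi^\mp$.

At a vertex $\tau\in\{iR,-iR\}$, the fibre map has the form $w'^\pm=e^{a^\pm}\psi(w^\pm)$, where $\psi$ is the identity near $0$. Over the adjacent side in $\Sigma^\pm$, we replace $\psi$ by $\epsilon^{-1}\psi(\epsilon\,\cdot)$. We let $\epsilon$ decrease from $1$ to $0$ as we move away from the vertex, and use the identity from there on.

The resulting $g$ is a continuous injection commuting with $\delta$. Property (ii) holds as $|y|\to\infty$ by the uniform limit above. Where $\tau$ is bounded, $\mathcal B$ is compact modulo $\delta$, and (ii) follows from the choice of $a^\pm$.

\emph{Continuity at $D$.} Let $P\in\Omega^+$ lie in the unit polydisc, with $\tau(P)\to\infty$. Let $p$ be the point of $\Sigma$ on its arc, and write $(z',w')=h(P)$. By (i) and \eqref{eq:drift}, $\tau'/\tau\to1$. The new crossing time may be positive, but then it is $o(|y|)$, so $z'$ still lies in $S^+$. By \eqref{eq:mult},
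\[
w^+=c^+(p)\,\tau^{-b}(1+o(1)),\qquad w'^+=c'^+(g(p))\,\tau'^{-b}(1+o(1)).
\]
Since $w^+$ is bounded and $\beta<0$, we have $c^+(p)\to0$. So (ii) gives $w'-w\to0$, while $z$ and $z'$ both tend to $0$. The same argument applies in $\Omega^-$. By Lemma~\ref{lem:section}, $F$ and $F'$ are topologically conjugate.

\subsection{Realisation}

For a polynomial $\gamma=\sum\gamma_mz^m$ divisible by $u^M$, consider
\[
F(z,w)=\bigl(\lambda_1z(1+x)^{-1/K},\ \lambda_2(1+x)^{-b}(w+\gamma(z))\bigr).
\]
Along an orbit $(z_n,w_n)$, the quantity $\lambda_2^{-n}w_n(\tau+n)^b$ increases at step $n$ by $\lambda_2^{-n}(\tau+n)^b\gamma(z_n)$. Hence near $\Gamma_\nu$
\[
\tau^b\varphi(z,0)=\sum_{n\in\Z}\lambda_2^{-n}(\tau+n)^b\,\gamma\bigl(\lambda_1^nz(1+n/\tau)^{-1/K}\bigr).
\]
By \eqref{eq:Lip}, this is a series in $e^{2\pi i\kappa\tau}$ with $\kappa\in\theta+\frac1q\Z$ and $(-1)^\nu\kappa>0$. The coefficient of $e^{2\pi i\kappa\tau}$ is a fixed non-zero multiple of
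\[
\sum_{m:\ \lambda_1^m=\lambda_2e^{-2\pi i\kappa}}\frac{\gamma_m\,\xi^m}{\Gamma(m/K-b)},
\]
where $\xi$ is the point of $\Gamma_\nu$ with $|\xi|^K=2\pi|\kappa|$. The index $m$ runs through one residue class modulo $q$. Distinct pairs $(\nu,\kappa)$ with $0\le\nu<2k$ give distinct values of $\xi^q$. By Vandermonde's determinant, any finitely many of these coefficients are linearly independent functionals of $\gamma$. We can thus prescribe the first non-zero coefficient on each of these rays. This realises any sequence \eqref{eq:kappa2} and completes the proof of Theorem~\ref{thm:qp}.

\end{document}
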